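\documentclass[twocolumn,prb,eqsecnum]{revtex4}
\usepackage{amsmath,mathrsfs,bm}
\newcommand\avg[1]{\langle #1\rangle}
\newcommand\sgn{\,\mathrm{sgn}\,}
\newcommand\im{\,\mathrm{Im}\,}
\newcommand\re{\,\mathrm{Re}\,}
\newcommand\tX{\widetilde X}
\begin{document}

\title{Single-Spin Detection with the Magnetic Resonance Force Microscope beyond the Thermal Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how fast a magnetic resonance force microscope (MRFM) can measure a single spin that exerts a force $\eta$ on a cantilever with Ohmic damping $\alpha$ at temperature $T$. If the spin force is modulated on a fixed schedule, as in cyclic adiabatic inversion, the time is at least of order $\alpha T/\eta^2$. We show that feedback on the spin removes this limit. With an ideal quantum apparatus attached to the cantilever and an rf pulse area $A$ that is at least polynomial in $T\sqrt\alpha/\eta$, the spin can be measured in a time of order $\sqrt\alpha/(\eta\sqrt{\ln A})$. The protocol uses the temporal correlations of the zero-point fluctuations of the bath. We also prove, without an adiabatic or Markov approximation, that no protocol is faster by more than a constant factor. Both results hold at any temperature and damping.
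\end{abstract}

\maketitle

\section{Introduction}

Magnetic resonance force microscopy detects spins through the force that they exert on a magnetic tip carried by a cantilever~\cite{Sidles,Poggio}. A resonant rf field inverts the spins periodically, and the alternating force sets the cantilever in motion. The method has reached the sensitivity of one electron spin~\cite{Rugar}. Its basic obstacle is the random force that accompanies the damping of the cantilever. This force acts on the same coordinate as the signal, so a better position detector does not remove it.

Whether an MRFM can determine the state of one spin has been studied by Berman \textit{et al.}~\cite{Berman} and by Brun and Goan~\cite{Brun}. Gassmann, Choi, Yi, and Bruder~\cite{Gassmann} solved the model of cyclic adiabatic inversion (CAI) within the adiabatic approximation, for an Ohmic bath of any temperature and strength. They found that the two spin states drive the cantilever in opposite phase, so that the MRFM measures the spin as long as thermal motion does not blur the two responses. This gives a highest operating temperature. Continuous monitoring replaces that condition by a measurement time proportional to $T$.

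Later work supports the view that this thermal limit is fundamental. Quantum bounds on force detection are known for ideal~\cite{TsangNair}, damped~\cite{Latune13}, and non-Markovian~\cite{Latune16} oscillators. Linear feedback on the oscillator does not improve its sensitivity~\cite{Harris}. For Markovian noise, even error correction fails when signal and noise couple through the same operator~\cite{DD,Zhou}. Roda-Salichs \textit{et al.}~\cite{Roda} have recently extended such bounds to fluctuating signals and to noise with classical memory, and Bowen \textit{et al.}~\cite{Bowen} have derived a thermodynamic limit for the whole sensing body. Thermal noise can be subtracted if the bath itself is monitored~\cite{Enomoto}, which we shall not allow. None of these works covers a bath with quantum memory together with a signal whose sign is chosen during the measurement. An MRFM offers this choice, because a $\pi$ pulse reverses the spin force.

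In this paper, we show that the choice changes the scaling of the measurement time from $\alpha T/\eta^2$ to $\sqrt\alpha/\eta$, up to a logarithmic factor that we also determine. We construct a feedback protocol and bound its error probability. We then obtain the optimum up to a constant factor from a lower bound that holds for the full Hamiltonian and for every rf drive. The precise statement is Eq.~\eqref{eq:main}. It concerns the limits of the model, since the control that we assume is far beyond present experiments.

Several ingredients come from other problems. Hotta's quantum energy teleportation~\cite{Hotta} measures a vacuum field in one region and uses the result to displace it in another. Our protocol has the same structure, and it rests on the correlations behind the Reeh-Schlieder theorem~\cite{Reeh}. Reversing a signal so that it accumulates is familiar in metrology~\cite{Pang}, and the spin flips in Ref.~\onlinecite{Rugar} were synchronized with the cantilever. We also use auxiliary modes of opposite commutator~\cite{TsangCaves}, the hiding of a logical qubit from the environment~\cite{Zhou}, and bounds obtained by acting on the environment~\cite{Escher}. The new step is to condition the spin flips on a joint measurement of the bath force and a qubit, in such a way that the qubit stays coherent.

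Section~\ref{sec:model} defines the model and the allowed protocols. Section~\ref{sec:open} recalls the thermal limit, and Sec.~\ref{sec:spin} derives the general lower bound. The feedback protocol is constructed in Secs.~\ref{sec:cant} and \ref{sec:pointer}. Section~\ref{sec:device} combines the results and discusses their cost, and Sec.~\ref{sec:concl} concludes. The estimates are collected in three appendices.

\section{Model}\label{sec:model}

We start from the Hamiltonian of Ref.~\onlinecite{Gassmann} before the adiabatic approximation is made, and add an apparatus. We set $\hbar=k_B=1$ and use the frequency and the oscillator length of the cantilever as units. In the frame that rotates with the rf field,
\begin{multline}\label{eq:H}
\mathscr H(t)=-\tfrac12\bm\epsilon(t)\cdot\bm\sigma-\eta\sigma_z z
+\tfrac12(p_z^2+z^2)\\
+\mathscr H_B+\mathscr H_{\rm app}(t).
\end{multline}
Here $\bm\sigma$ is the spin, $z$ is the cantilever position, and $\bm\epsilon$ describes the rf field. CAI corresponds to $\bm\epsilon=(\epsilon_\bot,0,\dot\phi(t))$ with a periodic $\dot\phi$.

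The term $\mathscr H_B$ is a Caldeira-Leggett bath~\cite{CL} coupled to $z$, with spectral density $J(\omega)=\alpha\omega$. We send its cutoff to infinity, so that there is no noise-free band to exploit. The bath then exerts the force $X(t)-\alpha\dot z(t)$ on the cantilever~\cite{Gardiner}, where $X$ is a Gaussian field with
\begin{equation}
\begin{split}
\avg{X(t)X(t')}&=\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega(t-t')},\\
S(\omega)&=\frac{2\alpha\omega}{1-e^{-\omega/T}}.
\end{split}
\end{equation}
We write $X(u)=\int dt\,u(t)X(t)$, $\hat u(\omega)=\int dt\,u(t)e^{i\omega t}$, and $\|O\|=\avg{O^\dag O}^{1/2}$. Then
\begin{align}
\|X(u)\|^2&=\int\frac{d\omega}{2\pi}S(\omega)|\hat u(\omega)|^2,\label{eq:norm}\\
[X(g),X(h)]&=2i\alpha\int dt\,g(t)\dot h(t).\label{eq:comm}
\end{align}
In particular, the force commutes with itself at different times, although it is correlated.

We shall twice use an auxiliary \emph{mirror field} $\tX$. It is independent of $X$ and has the spectrum $2\alpha|\omega|\Theta(-\omega)$, where $\Theta$ is the step function. Its commutator is the negative of Eq.~\eqref{eq:comm}.

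The apparatus is any quantum system. Its Hamiltonian $\mathscr H_{\rm app}$ may act on the cantilever in any way, but not on the spin or the bath. It starts in the distant past, uncorrelated with $X$. It may make measurements, and the classical records may determine the later rf field. We require that the transverse part of $\bm\epsilon(t)$ be bounded in magnitude by a fixed envelope $\bar\epsilon(t)$. The coupling $\eta$ is switched on at $t=0$, and the final measurement on cantilever and apparatus is made at $t=t_M$. The \emph{pulse area} is
\begin{equation}
A=\int_0^{t_M}dt\,\bar\epsilon(t).
\end{equation}
Instantaneous pulses are included as a limit, and each possible $\pi$ pulse contributes $\pi$.

The spin starts with $\sigma_z=s=\pm1$, and $P$ is the probability of reporting the wrong $s$, averaged over the two cases. Our aim is to find $t_*$, the infimum of $t_M$ over all protocols with error at most $P<1/2$ and pulse area at most $A$. Below, $C$ and $c$ denote positive numerical constants that may change from line to line.

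\section{The solution without feedback}\label{sec:open}

It is useful to begin with the case in which the spin force is $\eta s f(t)$, with a prescribed function $|f|\le1$ that vanishes outside $[0,t_M]$. This covers CAI in the adiabatic approximation, with $s$ referring to the effective field, and every fixed sequence of $\pi$ pulses. The following bound is known in substance~\cite{TsangNair,Latune13,DD}. We derive it in order to compare protocols that use the same apparatus.

Cantilever and apparatus depend on $s$ only through the total force $X+\eta sf$. Represent the thermal state as the Fock vacuum $|0\rangle$ of a doubled bath. Let $K(\omega)=\alpha\omega\coth(\omega/2T)$ be the symmetrized spectrum, put $\hat g=\hat f/K$, and let $\Pi$ be the Hermitian linear field with $\Pi|0\rangle=\frac i2X(g)|0\rangle$. Then $[\Pi,X(t)]=-if(t)$, so the signal is equivalent to starting the bath in $e^{-i\eta s\Pi}|0\rangle$. Since $K\ge2\alpha T$, the overlap of these two states is
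\begin{equation}
\exp\Big[-\frac{\eta^2}2\int\frac{d\omega}{2\pi}\frac{|\hat f|^2}{K}\Big]
\ge\exp\Big[-\frac{\eta^2t_M}{4\alpha T}\Big].
\end{equation}
For any measurement, $4P(1-P)$ is at least the squared overlap~\cite{Helstrom}. Hence
\begin{equation}\label{eq:thermal}
t_M\ge\frac{2\alpha T}{\eta^2}\ln\frac1{4P(1-P)}.
\end{equation}

If $X$ were classical white noise, choosing $f=\pm1$ by feedback would not help. Multiplying the total force by $f$ gives $fX+\eta s$, and $fX$ is again white noise because $f$ depends only on the past. The gain found below therefore comes from the quantum part of $S(\omega)$.

\section{Dynamics of the Spin}\label{sec:spin}

We now allow an arbitrary drive and arbitrary feedback, so that the spin can flip and can become entangled with the cantilever. The bath holds a noisy record of $z(t)$. We use this record to undo the motion of the spin, and find that little is left for the apparatus to detect.

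It suffices to treat $T=0$. The thermal field is the zero-temperature field plus an independent classical Gaussian force with spectrum $2\alpha|\omega|/(e^{|\omega|/T}-1)$. Each realization of that force can be included in $\mathscr H_{\rm app}$, and a lower bound on $P$ for every realization also holds for the average.

We describe the measurements of the apparatus unitarily, and take Heisenberg operators with respect to the dynamics \emph{without the spin}. The rf field $\bm\epsilon(t)$ is a function of the stored records. These commute with each other, stay constant once written, and commute with the operator $0\le E\le1$ for the final outcome ``$s=+1$''. The spin enters through
\begin{equation}\label{eq:V}
\dot V=i\big[\eta z(t)\sigma_z+\tfrac12\bm\epsilon(t)\cdot\bm\sigma\big]V,\qquad V(0)=1.
\end{equation}
Let $|\Psi_s\rangle$ be the product of the spin state and a purified initial state of everything else. The outcome has probability $w_s=\langle\Psi_s|V^\dag EV|\Psi_s\rangle$ at $t_M$, and $1-2P=w_+-w_-$.

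Let $\kappa(t)$ equal 1 for $t\le t_M$, fall linearly to zero at $2t_M$, and vanish afterwards. With a mirror field that is coupled to nothing, define for $0\le t'\le t_M$
\begin{equation}
Y(t')=\frac1{2\alpha}\int_{t'}^\infty dt\,\kappa(t)\big[X(t)+\tX(t)\big].
\end{equation}
These operators commute with each other, and Eq.~\eqref{eq:comm} gives $[Y(t'),X(t)]=-i\delta(t-t')$ for $t\le t_M$. Thus $Y(t')$ generates an impulse on the cantilever at time $t'$. An operator $O(t)$ of cantilever and apparatus depends on the bath only through $X$ up to time $t$, and its response to an impulse is $i[O(t),z(t')]\Theta(t-t')$. Therefore
\begin{equation}\label{eq:causal}
[Y(t'),O(t)]=-\Theta(t-t')[z(t'),O(t)].
\end{equation}
This is the integrated form of the causality relation of Ohmic input-output theory~\cite{Gardiner}.

Equation~\eqref{eq:causal} shows that $z_e(t)=z(t)+Y(t)$ commutes with all later operators of cantilever and apparatus, including $E$ and the records. It also shows that the $z_e(t)$ commute with each other. Let $V_e$ solve Eq.~\eqref{eq:V} with $z_e$ in place of $z$. This is the propagator of a spin in a classical field, and it involves $z_e$ only through its time integrals. Since $V_e$ commutes with $E$,
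\begin{equation}
w_s=\langle\Psi_s|U^\dag EU|\Psi_s\rangle,\qquad U=V_e^\dag V.
\end{equation}
The operators $Y(t')$ with $t'\ge t$ commute with $V(t)$ and $V_e(t)$. Hence
\begin{equation}
\dot U=-i\eta Y(t)\tilde\sigma(t)U,\qquad\tilde\sigma=V_e^\dag\sigma_zV_e.
\end{equation}
Here $\tilde\sigma^2=1$. Only the transverse rf field changes $\tilde\sigma$, so the operator norm of $d\tilde\sigma/dt$ is at most $\bar\epsilon(t)$.

Divide $[0,t_M]$ into $n$ equal intervals. In the interval that ends at $t_j$, put
\begin{equation}
G(t)=\int_t^{t_j}dt'\,Y(t'),\qquad Q=e^{-i\eta G\tilde\sigma}U.
\end{equation}
The operator $G(t)$ commutes with $Y(t)$, $\tilde\sigma(t)$, and $U(t)$. Writing the exponential as $\cos\eta G-i\tilde\sigma\sin\eta G$, one finds that the terms containing $Y$ cancel:
\begin{equation}
\dot Q=-i\frac{d\tilde\sigma}{dt}\sin(\eta G)\,U.
\end{equation}
The unit vector $Q|\Psi_s\rangle$ thus moves with speed at most $\eta\bar\epsilon\|G\|$. At the end of the interval $Q=U$. At its start, $U|\Psi_s\rangle$ is joined to $Q|\Psi_s\rangle$ by the path $e^{-i\lambda\eta G\tilde\sigma}U|\Psi_s\rangle$, $0\le\lambda\le1$, of length $\eta\|G\|$. Summing over the intervals, the angle between $U(t_M)|\Psi_s\rangle$ and $|\Psi_s\rangle$ is at most
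\begin{equation}
\delta=\eta(n+A)\max_t\|G(t)\|.
\end{equation}

The probability $w_0=\langle\Psi_s|E|\Psi_s\rangle$ does not depend on $s$. A measurement cannot increase the statistical angle, so $\arcsin\sqrt{w_s}$ differs from $\arcsin\sqrt{w_0}$ by at most $\delta$. The identity $\sin^2\beta-\sin^2\beta'=\sin(\beta+\beta')\sin(\beta-\beta')$ then gives $\arcsin(1-2P)\le2\delta$. Inserting the estimate of $\|G\|$ from Appendix~\ref{app:G}, we obtain
\begin{equation}\label{eq:lower}
\arcsin(1-2P)\le\eta t_M\Big(1+\frac An\Big)\sqrt{\frac{2(\ln n+16)}{\pi\alpha}}
\end{equation}
for every integer $n\ge1$, every protocol, and every temperature.

\section{Dynamics of the Cantilever}\label{sec:cant}

We turn to a protocol that reaches this bound up to a constant. Its rf field consists only of $\pi$ pulses. The spin force is then exactly $\eta sf(t)$, where $f=\pm1$ changes sign at each pulse.

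The first task is to pass the force to the apparatus. We attach an Ohmic transmission line with the same $\alpha$ and with incoming field $X'$. We also use $\mathscr H_{\rm app}$ to replace the cantilever Hamiltonian by $p_z^2/2\mu+\mu z^2/2$. The equation of motion is
\begin{equation}
\mu(\ddot z+z)+2\alpha\dot z=X+X'+\eta sf.
\end{equation}
Up to a sign, the field leaving along the line is $F=2\alpha\dot z-X'$~\cite{Gardiner}. In the stationary state,
\begin{equation}
\begin{split}
F&=\Lambda\,(X+\eta sf)-(1-\Lambda)X',\\
\Lambda(\omega)&=\frac{-2i\alpha\omega}{\mu(1-\omega^2)-2i\alpha\omega}.
\end{split}
\end{equation}
Since $|\Lambda|^2+|1-\Lambda|^2=1$, the field $F$ obeys Eq.~\eqref{eq:comm} for every $\mu$. As $\mu\to0$, $\Lambda\to1$ for all $\omega\neq0$, and
\begin{equation}\label{eq:F}
F(t)=X(t)+\eta sf(t).
\end{equation}
At time $t$ the apparatus can act on $F(t')$ for $t'\le t$. This does not disturb the cantilever, because the outgoing field never returns.

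We calculate with Eq.~\eqref{eq:F}. The protocol uses finitely many linear observables and has finitely many records. Their means and covariances converge as $\mu\to0$ by dominated convergence, and hence so does the error probability. Our bound on the error therefore also holds for small enough $\mu>0$. At fixed $\mu$ the variance of $z$ is finite, and the pulses can likewise be given a small nonzero duration.

The second task is to find modes of $F$ that are almost in their ground state, and of which one quadrature is available \emph{before} the other has arrived. Fix a large integer $N$ and divide the measurement time into $M=N^2$ cells of length $3L$. We define
\begin{equation}\label{eq:scales}
t_M=3N^2L,\qquad\tau=L/N,\qquad a=L/N^2,
\end{equation}
and assume $T\le1/L$. For $\im\zeta\ge0$ let
\begin{equation}
W(\zeta)=\int_a^\tau\frac{d\lambda}\lambda\exp\big[-(\zeta/\lambda)^{1/3}\big],
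\end{equation}
with the principal branch. Let $\chi(t)$ equal 1 for $|t|\le L/2$, fall linearly to zero at $|t|=L$, and vanish beyond. Our waveform is
\begin{equation}
u(t)=g(t)+ih(t)=i\chi(t)W(t),
\end{equation}
with real $g$ and $h$.

Two properties of $u$ matter. First, $W$ is analytic in the upper half plane and has almost no weight at frequencies below $T$, so $X(u)$ nearly annihilates the thermal state. Second, $W$ is real for $t\ge0$. Hence $g$ vanishes in the future, whereas $h\approx\ln N$ for $0\le t\le a$.

Split a cell into $3N^2$ slots $I_k$ of length $a$, and call the middle $N^2$ slots \emph{active}. For an active slot that starts at $t_k$, let $g_k(t)=g(t-t_k)$ and $h_k(t)=h(t-t_k)$. Both functions are supported in the cell. Define
\begin{equation}\label{eq:xp}
\begin{split}
x_k&=F(g_k)+\tX(g_k)+\sqrt\alpha\,\xi_k,\\
p_k&=F(h_k)-\tX(h_k)+\sqrt\alpha\,\xi_k'.
\end{split}
\end{equation}
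The mirror field now belongs to the apparatus. Only finitely many of its modes are used, so it is just a set of oscillators in a Gaussian state. The $\xi_k,\xi'_k$ are quadratures of further oscillators in their ground states, with unit variance and $[\xi_k,\xi'_k]=2i$.

The $x_k$ commute with each other, and so do the $p_k$. Operators of different cells commute. Within a cell,
\begin{equation}
[x_k,p_l]=2i\Gamma_{kl},\qquad\Gamma_{kl}=\alpha\delta_{kl}+2\alpha\!\int dt\,g_k\dot h_l.
\end{equation}
Let $\Sigma$ be the covariance matrix of the $x_k$ at $T=0$. Both $\Gamma$ and $\Sigma$ are $\alpha$ times a matrix that depends only on $N$. Call a quantity \emph{negligible} if it is $O(e^{-cN^{1/3}})$. Appendix~\ref{app:modes} shows that $(\Gamma-\Sigma)/\alpha$ is negligible, and that
\begin{equation}\label{eq:Sigma}
\Sigma\ge\alpha,\qquad\Sigma_{kk}=2\pi\alpha\ln N+O(\alpha).
\end{equation}
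The momenta conjugate to the $x_k$ are therefore $\tilde p=\frac12(\Gamma^{\mathsf T})^{-1}p$.

The same appendix shows that these modes are cold. Without the signal, and for all $T\le1/L$, the joint state of all $N^4$ modes has negligible trace distance from a product over the cells of the pure state
\begin{equation}\label{eq:psi}
\psi(x)\propto\exp\big(-\tfrac14x\cdot\Sigma^{-1}x\big).
\end{equation}

\section{Dynamics of the Pointer}\label{sec:pointer}

The apparatus contains one qubit, the pointer, with basis states $|Z=\pm\rangle$. It is prepared in $(|+\rangle+|-\rangle)/\sqrt2$. The protocol has three steps.

\begin{enumerate}
\item At the start $t_k$ of each active slot, measure the two-valued observable $Z\sgn x_k$. This is possible because $g_k$ vanishes after $t_k$. Apply a $\pi$ pulse if needed, so that $f$ equals the outcome $f_k$ during the slot. Outside the active slots keep $f=+1$.
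\item At $t_M$, reflect all modes, $(x,p)\to(-x,-p)$, conditionally on $Z=-1$.
\item Measure the pointer in the basis $(|+\rangle\mp i|-\rangle)/\sqrt2$ and report $s=\pm1$.
\end{enumerate}
The pulse area is $\pi N^2(N^2+1)$.

The mechanism is as follows. The spin force shifts the momenta, and so multiplies the wave function by a phase proportional to $sf_kx_k=sZ|x_k|$. This phase has the same sign in every slot and rotates the pointer. The records reveal almost nothing about $Z$, because $\psi$ is even, and the reflection removes the dependence on $Z$ from the modes. In a hot mode this would fail, since the rest of the bath would be correlated with the sign of $x_k$.

We now calculate the rotation. For a given record, Eq.~\eqref{eq:F} shifts $x$ by $\eta sd$ and $\tilde p$ by $\eta sv$, where
\begin{equation}
d_k=\int dt\,g_kf,\quad q_k=\int dt\,h_kf,\quad v=\tfrac12(\Gamma^{\mathsf T})^{-1}q.
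\end{equation}
Each measurement acts on a part of the field that has already left the cantilever. Its projector therefore commutes with the later evolution. The amplitude for a record is obtained by first displacing the modes with the whole waveform $f$, and then projecting on $Z\sgn x_k=f_k$ for all $k$.

Since $d_k$ depends only on earlier outcomes, for every undisplaced $x$ exactly one record solves $f_k=Z\sgn(x_k+\eta sd_k)$. The protocol is thus a trace-preserving operation on the pointer and the undisplaced modes. Replacing their state by the product of the states \eqref{eq:psi} changes $P$ by a negligible amount.

In one cell the displaced wave function is $e^{i\eta sv\cdot x}\psi(x-\eta sd)$, up to a phase that is independent of $x$ and $Z$. After projection and reflection, the record is $f_k=\sgn x_k$ in both branches, and the branches are
\begin{equation}
\psi_Z(x)=e^{i\eta sZ\,v\cdot x}\,\psi(x-\eta sZd).
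\end{equation}
From here on, $v$ and $d$ are evaluated at $f_k=\sgn x_k$. Tracing out the modes and the record multiplies the off-diagonal element of the pointer by
\begin{equation}\label{eq:coh}
\mathscr C=\int dx\,\psi_+\psi_-^*=\mathrm E\big[e^{2i\eta s\Phi-\eta^2D/2}\big].
\end{equation}
Here $\Phi=v\cdot x$, $D=d\cdot\Sigma^{-1}d$, and $\mathrm E$ is the average with the Gaussian weight $\psi^2$. We have used $\psi(x-y)\psi(x+y)=\psi(x)^2e^{-y\cdot\Sigma^{-1}y/2}$.

Appendix~\ref{app:phase} gives
\begin{align}
\bar\Phi\equiv\mathrm E\Phi&=\frac L{2\pi}\sqrt{\frac{\ln N}\alpha}\Big[1+O\Big(\frac1{\ln N}\Big)\Big],\label{eq:mean}\\
\mathrm E\Phi^2&\le CN\bar\Phi^2,\qquad D\le CL^2/\alpha.\label{eq:second}
\end{align}
The mean $\bar\Phi$ is exactly proportional to $L$ and does not depend on $T$. We choose $L$ so that $2\eta M\bar\Phi=\pi/2$, that is,
\begin{equation}\label{eq:tM}
t_M=\frac{3\pi^2}2\frac{\sqrt\alpha}{\eta\sqrt{\ln N}}\Big[1+O\Big(\frac1{\ln N}\Big)\Big].
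\end{equation}

The probability of a correct answer is $(1+s\im\mathscr C^M)/2$. Let $\Phi_j$ and $D_j$ be $M$ independent copies of $\Phi$ and $D$. With our choice of $L$,
\begin{equation}
s\im\mathscr C^M=\mathrm E\Big[e^{-\eta^2\sum_jD_j/2}\cos\Big(2\eta\sum_j(\Phi_j-\bar\Phi)\Big)\Big].
\end{equation}
Now use $e^{-y}\cos\beta\ge1-y-\beta^2/2$ for $y\ge0$. For either value of $s$, the error probability is at most
\begin{equation}\label{eq:err}
\eta^2M\,\mathrm{Var}\,\Phi+\tfrac14\eta^2M\max D+Ce^{-cN^{1/3}}\le\frac CN.
\end{equation}
Indeed, $\eta M\bar\Phi=\pi/4$ and $M=N^2$, so by Eq.~\eqref{eq:second} the first term is $O(1/N)$ and the second is $O(1/N^2)$.

\section{MRFM as a Measurement Device at Any Temperature}\label{sec:device}

For a given $A$, take the largest $N$ with $\pi N^2(N^2+1)\le A$, so that $\ln A=4\ln N+O(1)$. By Eq.~\eqref{eq:err}, the error is below $P$ once $A\ge CP^{-4}$. By Eqs.~\eqref{eq:scales} and \eqref{eq:tM}, the assumption $T\le1/L$ holds once $A\ge C\alpha T^2/\eta^2$. In the lower bound \eqref{eq:lower} we take $n=\lceil A\ln A\rceil$. This gives our main result.

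\emph{There is a numerical constant $C$ with the following property. For all $\alpha,\eta>0$, $T\ge0$, $0<P<1/2$, and $A\ge C\max\{P^{-4},\alpha T^2/\eta^2\}$,}
\begin{multline}\label{eq:main}
\sqrt{\frac\pi2}\arcsin(1-2P)-o(1)\\
\le\ t_*\,\frac{\eta\sqrt{\ln A}}{\sqrt\alpha}\ \le\ 3\pi^2+o(1).
\end{multline}
\emph{The terms $o(1)$ vanish as $A\to\infty$, uniformly in $\alpha$, $\eta$, $T$, and $P$.}

The temperature enters only through the number of pulses that is needed. At fixed $P$, the protocol is faster than every prescribed modulation, Eq.~\eqref{eq:thermal}, by a factor of order $(T\sqrt\alpha/\eta)\sqrt{\ln A}$ or more. This factor is unbounded for weak forces or hot baths.

The measurement is also nondestructive. The pulses only reverse $\sigma_z$, and their total number is even. For an arbitrary initial spin state, the outcome probabilities are therefore within $C/N$ of the Born probabilities for $\sigma_z$, and the final $\sigma_z$ agrees with the outcome except with probability $C/N$.

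Equation~\eqref{eq:coh} holds for any real force amplitude in place of $\eta s$, provided that its sign can be switched. The pointer angle is proportional to the force times $t_M$, as for a noiseless sensor. There is no conflict with Refs.~\onlinecite{DD,Zhou,Roda,Bowen}, which assume memoryless or classical noise and a signal that the observer does not steer.

In ordinary units, with a friction coefficient $\gamma$ and a spin force $F_0$, the two time scales are $\gamma k_BT/F_0^2$ and $\sqrt{\hbar\gamma}/F_0$. For $\gamma=10^{-13}$~kg/s, $F_0=1$~aN, and $T=1$~K, they are about 1~s and 3~$\mu$s. These numbers are not a forecast for an experiment. The protocol needs feedback on times much shorter than $\hbar/k_BT$, a bath that is Ohmic over the corresponding bandwidth, broadband matching of the cantilever, and a noiseless quantum memory. It does not use a quiet part of the spectrum, however. At the frequencies that it samples, the symmetrized force noise is much larger than its thermal value $2\alpha T$.

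\section{Conclusions}\label{sec:concl}

We have determined the shortest time in which an MRFM with Ohmic damping can measure a single spin, up to a constant factor and for a sufficiently large pulse area. The thermal limit holds for a prescribed modulation of the spin force, but not for the device itself. Spin flips conditioned on the high-frequency zero-point fluctuations of the bath reduce the time to order $\sqrt\alpha/(\eta\sqrt{\ln A})$ at any temperature. Nonadiabatic driving and further control of the cantilever cannot improve this order.

Two questions remain open. For small $P$, the constants in Eq.~\eqref{eq:main} differ by a factor of about 15, and we have not tried to optimize them. For smaller pulse areas Eq.~\eqref{eq:lower} still holds, but we do not know how closely it can be approached. That regime will decide whether part of the gain can be realized, for instance in superconducting circuits, where frequencies above $k_BT/\hbar$ are routinely controlled.

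\appendix

\section{Estimation of the bath fluctuations}\label{app:G}

In Sec.~\ref{sec:spin}, $G(t)=[X(r)+\tX(r)]/2\alpha$ for a trapezoid $r$ of height $b=t_j-t$. Its derivative is $1$ on $[t,t_j]$, $-b/t_M$ on $[t_M,2t_M]$, and zero elsewhere. At $T=0$, Eq.~\eqref{eq:norm} gives
\begin{equation}
\|G\|^2=\frac1{2\pi\alpha}\int_0^\infty\frac{d\omega}\omega\,|\omega\hat r(\omega)|^2.
\end{equation}
Transforming the derivative of $r$, we have for $\omega>0$
\begin{equation}
|\omega\hat r|\le b\min\Big\{2\omega t_M,\ 1+\frac2{\omega t_M},\ \frac4{\omega b}\Big\}.
\end{equation}
We use these three bounds below $1/t_M$, between $1/t_M$ and $1/b$, and above $1/b$, respectively. They contribute at most $2b^2$, $[\ln(t_M/b)+6]b^2$, and $8b^2$ to the integral. The sum increases with $b$, and $b\le t_M/n$. Therefore
\begin{equation}
\|G\|^2\le\frac{t_M^2}{n^2}\,\frac{\ln n+16}{2\pi\alpha}.
\end{equation}

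\section{Cold modes of the thermal force}\label{app:modes}

In the closed upper half plane $\re\zeta^{1/3}\ge|\zeta|^{1/3}/2$. Hence
\begin{gather}
|W(\zeta)|\le\int_a^\tau\frac{d\lambda}\lambda e^{-|\zeta/\lambda|^{1/3}/2}
\le e^{-|\zeta/\tau|^{1/3}/2}\ln N,\label{eq:Wbound}\\
\zeta W'(\zeta)=e^{-(\zeta/a)^{1/3}}-e^{-(\zeta/\tau)^{1/3}}.\label{eq:Wprime}
\end{gather}
The first inequality in Eq.~\eqref{eq:Wbound}, together with $|W|\le\ln N$, gives
\begin{equation}\label{eq:L12}
\int dt\,|u|\le C\tau,\qquad\int dt\,|u|^2\le C\tau\ln N.
\end{equation}
From $1-y\le e^{-y}\le1$ we also obtain
\begin{equation}\label{eq:hslot}
\ln N-3\le h(t)\le\ln N\qquad(0\le t\le a).
\end{equation}

We first bound $\|X(u)\|$. Since $y/(e^y-1)\le e^{-y/2}$, for $T\le1/L$ the spectrum obeys
\begin{equation}\label{eq:Sbound}
S(\omega)\le2\alpha\omega\Theta(\omega)+\frac{2\alpha}Le^{-|\omega|L/2}.
\end{equation}
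By analyticity, $\hat W(\omega)=0$ for $\omega>0$. Parseval's formula on the line $\im\zeta=L/4$ then gives
\begin{equation}
\|X(W)\|^2\le\frac{2\alpha}L\int dt\,|W(t+iL/4)|^2.
\end{equation}
The remainder $R=(1-\chi)W$ is supported in $|t|\ge L/2$. By Eq.~\eqref{eq:Sbound} and the Schwarz inequality, both $\|X(R)\|^2$ and $\|X(R^*)\|^2$ are at most
\begin{equation}
2\alpha\Big(\int dt\,|R|^2\int dt\,|\dot R|^2\Big)^{1/2}+\frac{2\alpha}L\int dt\,|R|^2.
\end{equation}
All these integrals involve $W$ only at $|\zeta|\ge L/4=N\tau/4$. Equations~\eqref{eq:Wbound} and \eqref{eq:Wprime} therefore show that $\|X(u)\|^2/\alpha$ is negligible.

The norm $\|\tX(u^*)\|$ equals the value of $\|X(u)\|$ at $T=0$, and $\xi_k+i\xi_k'$ annihilates its ground state. Without the signal, and with $u_k=g_k+ih_k$,
\begin{equation}
b_k\equiv x_k+ip_k=X(u_k)+\tX(u_k^*)+\sqrt\alpha(\xi_k+i\xi_k').
\end{equation}
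Thus $\|b_k\|/\sqrt\alpha$ is negligible for all $T\le1/L$.

Next we evaluate $\Sigma$. The independent $\xi_k$ ensure that $\Sigma\ge\alpha$. At $T=0$ we have $\Sigma_{kk}=\alpha+2\|X(g)\|^2$ and $2X(g)=X(u)+X(u^*)$. Up to negligible terms this is $\alpha+\frac12\|X(W^*)\|^2$, where
\begin{equation}
\|X(W^*)\|^2=2\alpha\!\int\!\frac{d\omega}{2\pi}|\omega||\hat W|^2
=4\alpha\!\int_{\im\zeta>0}\!\!d^2\zeta\,|W'|^2.
\end{equation}
By Eq.~\eqref{eq:Wprime}, $|\zeta W'|^2$ equals 1 for $a<|\zeta|<\tau$ and 0 elsewhere, apart from corrections whose integrals against $d|\zeta|/|\zeta|$ are bounded independently of $N$. The area integral is therefore $\pi\ln N+O(1)$, which proves Eq.~\eqref{eq:Sigma}.

At $T=0$, $\Sigma_{kl}-\Gamma_{kl}=\re\avg{x_kb_l}$, whose modulus is at most $\|x_k\|\,\|b_l\|$. The matrices have dimension $N^2$, so $(\Gamma-\Sigma)/\alpha$ is negligible in operator norm too. In particular, $\Gamma$ is invertible for large $N$.

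Finally, the state \eqref{eq:psi} is the vacuum of the canonical annihilation operators
\begin{equation}
\begin{split}
\hat c&=\tfrac12\Sigma^{-1/2}(x+2i\Sigma\tilde p)\\
&=\tfrac12\Sigma^{-1/2}\big[b+i(\Sigma-\Gamma^{\mathsf T})(\Gamma^{\mathsf T})^{-1}p\big].
\end{split}
\end{equation}
At any $T\le1/L$ we have $\|b_k^\dag\|^2=\|b_k\|^2+4\Gamma_{kk}$, and so $\|p_k\|\le C\sqrt{\alpha\ln N}$. Every $\|\hat c_k\|$ is therefore negligible, and so is the mean number $\nu$ of quanta in all $N^4$ modes together. The modes are in their joint vacuum with probability at least $1-\nu$, so their trace distance from it is at most $\sqrt\nu$. This argument includes all thermal correlations between different cells.

\section{Moments of the pointer phase}\label{app:phase}

For each of the $3N^2$ slots of a cell, define a vector $B_k$ with components $B_{kj}=\int_{I_k}dt\,h_j$. Then
\begin{equation}
\Phi=\frac12\sum_kf_ky_k,\qquad y_k=B_k\cdot\Gamma^{-1}x,
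\end{equation}
where $f_k=\sgn x_k$ in the active slots and $f_k=1$ in the others. The $y_k$ are centered Gaussian variables, so the inactive slots do not contribute to $\bar\Phi$.

The Schwarz inequality and Eq.~\eqref{eq:L12} give
\begin{equation}\label{eq:B}
|B_k|^2\le a\int dt\,h^2\le Ca^2N\ln N.
\end{equation}
For an active slot, $\mathrm E[y_kx_k]=(B_k^{\mathsf T}\Gamma^{-1}\Sigma)_k$. This equals $B_{kk}$ up to a negligible multiple of $a$, and $B_{kk}=a[\ln N+O(1)]$ by Eq.~\eqref{eq:hslot}. For jointly Gaussian variables,
\begin{equation}
\mathrm E[y_k\sgn x_k]=\sqrt{\frac2{\pi\Sigma_{kk}}}\;\mathrm E[y_kx_k].
\end{equation}
Summing over the $N^2$ active slots, with $N^2a=L$ and Eq.~\eqref{eq:Sigma}, gives Eq.~\eqref{eq:mean}. At fixed $N$ the vectors $B_k$ are proportional to $L$, and hence so is $\bar\Phi$.

For large $N$ we have $\mathrm Ey_k^2\le2|B_k|^2/\alpha$. The triangle inequality and Eq.~\eqref{eq:B} then give
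\begin{equation}
(\mathrm E\Phi^2)^{1/2}\le\frac12\sum_k(\mathrm Ey_k^2)^{1/2}\le CL\sqrt{\frac{N\ln N}\alpha}.
\end{equation}
Lastly, $|d_k|\le C\tau$ by Eq.~\eqref{eq:L12}, so $D\le CN^2\tau^2/\alpha=CL^2/\alpha$. This proves Eq.~\eqref{eq:second}.

\end{document}
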